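# Global regularity for the critical and slightly supercritical SQG equation with transport and nonlinear multiplicative noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the critically dissipative surface quasi-geostrophic equation, driven by spatially smooth transport noise and nonlinear multiplicative noise, has a unique global solution for every Lipschitz initial datum. The solution is almost surely smooth for positive times. There is no restriction on the size of the datum or of the noise. The result extends to the slightly supercritical dissipations of Dabkowski, Kiselev, Silvestre and Vicol, and to the fractal Burgers equation. The proof rests on a Nagumo-type inequality for a set of functions with a prescribed modulus of continuity, transported by the stochastic flow of the noise.

## 1. Introduction

### 1.1 Previous results

The dissipative surface quasi-geostrophic (SQG) equation

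$$\partial_t\theta+u\cdot\nabla\theta+(-\Delta)^{s}\theta=0,\qquad u=\nabla^\perp(-\Delta)^{-1/2}\theta,$$

is critical for $s=1/2$. Global regularity in this case was proved by Kiselev, Nazarov and Volberg [14] and by Caffarelli and Vasseur [6]. Dabkowski, Kiselev, Silvestre and Vicol [9] extended it to dissipations that are weaker by roughly a logarithm.

For the stochastic equation, the best results we know are the following.

- Röckner, Zhu and Zhu [19] construct martingale solutions for all $s\in(0,1)$ with general multiplicative noise. They prove global strong existence and uniqueness for $s>1/2$. See also [2, 4].
- The same authors [18] prove local well-posedness for all $s\in(0,1)$. For $s=1/2$ they obtain global solutions for linear noise $c\,\theta\,dW$ [18, Remark 5.7]. This noise can be removed by multiplying $\theta$ by a scalar process.
- Further global results hold only with high probability, for special noises and under conditions on the size of the datum relative to the noise [5, 18].

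To our knowledge, large-data global regularity in the critical case has remained open both for nonlinear multiplicative noise and for transport noise. We prove it for both together.

### 1.2 The result

Let $\mathbb T^d=\mathbb R^d/(2\pi\mathbb Z)^d$. Functions on $\mathbb T^d$ are viewed as periodic functions on $\mathbb R^d$. Let $W^k$ be independent Brownian motions for a filtration satisfying the usual conditions. Consider

$$d\theta+(u\cdot\nabla\theta+L\theta)\,dt=f(x,\theta)\,dt+\sum_{k}\big(b_k\cdot\nabla\theta+g_k(x,\theta)\big)\circ dW^k,\qquad u=\mathcal R\theta. \tag{1}$$

**(A1)** $\mathcal R$ is a Fourier multiplier taking real functions to real vector fields. Its symbol is smooth and homogeneous of degree $0$ on $\mathbb R^d\setminus\{0\}$. Moreover $\operatorname{div}\mathcal R\theta=a_0\cdot\nabla\theta$ for a constant vector $a_0$.

This covers SQG ($a_0=0$) and Burgers ($u=a_0\theta$).

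**(A2)** The dissipation is

$$L\theta(x)=\text{p.v.}\int_{\mathbb R^d}\big(\theta(x)-\theta(x+H)\big)K(H)\,dH,\qquad K(H)=\frac{m(|H|)}{|H|^{d}}.$$

Here $m:(0,\infty)\to[0,\infty)$ is continuous, $rm(r)$ is bounded on $(0,1]$, $r^\alpha m(r)$ is nonincreasing for some $\alpha\in(0,1)$, and

$$\int_0^1m(r)\,dr=\infty .$$

These are the conditions of [9]. The choice $m(r)=c_d/r$ gives $L=(-\Delta)^{1/2}$. One may also take $m(r)=1/(r\log(1/r))$ for small $r$.

**(A3)** The functions $b_k:\mathbb T^d\to\mathbb R^d$ and $f,g_k:\mathbb T^d\times\mathbb R\to\mathbb R$ are smooth. For all $j$ and $R$,

$$\sum_k\Big(\|b_k\|_{C^j}^2+\|g_k\|^2_{C^j(\mathbb T^d\times[-R,R])}\Big)<\infty .$$

For all $(x,z)$,

$$\sum_k\big(g_k^2+|\nabla_xg_k|^2\big)\le C(1+z^2),\qquad z\Big(f+\tfrac12\sum_kg_k\partial_zg_k\Big)\le C(1+z^2).$$

The fields $b_k$ need not be divergence free. Multiplicative Itô noise is included by putting the Itô–Stratonovich correction into $f$.

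Write $N(\theta)=-\mathcal R\theta\cdot\nabla\theta-L\theta$ and $S_k(\theta)=b_k\cdot\nabla\theta+g_k(\cdot,\theta)$. A *solution* is an adapted process, continuous in $(t,x)$, whose $W^{1,\infty}$ norm is almost surely locally bounded in time, and which satisfies in $H^{-1}$ the Itô form of (1):

$$d\theta=\Big[N(\theta)+f(\cdot,\theta)+\tfrac12\sum_k\big(b_k\cdot\nabla+\partial_zg_k(\cdot,\theta)\big)S_k(\theta)\Big]dt+\sum_kS_k(\theta)\,dW^k. \tag{2}$$

**Theorem 1.** Assume (A1)–(A3) and let $\theta_0\in W^{1,\infty}(\mathbb T^d)$.

**(a) Global regularity.** There is a unique solution on $[0,\infty)$ with $\theta(0)=\theta_0$. Almost surely $\theta\in C((0,\infty);C^\infty)$. If $\theta_0$ is smooth, then $\theta\in C([0,\infty);C^\infty)$.

**(b) Uniform smoothing.** Given $M$, $j$, $\varepsilon>0$ and $0<t_0<T$, there is $B<\infty$ such that

$$\mathbb P\Big(\sup_{t_0\le t\le T}\|\theta(t)\|_{C^j}>B\Big)\le\varepsilon\qquad\text{whenever }\|\theta_0\|_\infty\le M .$$

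**(c) Wong–Zakai approximation.** Suppose that $\theta_0$ is smooth and that finitely many $W^k$ occur. Replace them in (1) by their piecewise linear interpolations of mesh $2^{-n}$. For all $T$, $j$ and $\varepsilon>0$, with probability tending to $1$ the resulting PDE has a spatially smooth solution $\theta^n$ on $[0,T]$ with $\sup_{t\le T}\|\theta^n(t)-\theta(t)\|_{C^j}\le\varepsilon$.

The condition $\int_0^1m=\infty$ cannot be dropped from the theorem. If $\int_0^1m<\infty$ and $r|m'|\le Cm$, smooth solutions of the noiseless Burgers equation can blow up [9, Theorem 1.3]. We make no claim about $s<1/2$ or about spatially rough noise.

### 1.3 Method

We start from the idea that Keller-Ressel and Müller [12] used to prove phase separation in stochastic moving boundary problems. A pointwise constraint is preserved by an SPDE if the noise is parallel to the boundary of the constraint set and the drift points inward. This reduces the problem to a deterministic Nagumo condition that holds for all Wong–Zakai approximations at once.

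In place of their sign constraint we use the set $\mathcal M_\omega$ of functions with modulus of continuity $\omega$. The noise in (1) is not parallel to its boundary. We make it parallel by moving the graphs of the functions in $\mathcal M_\omega$ with the stochastic characteristic flow [15]. (A flow transformation is used for second-order SPDEs in [1].)

The main step, Proposition 4, shows that the drift still points into the deformed set. This is not a small perturbation of the deterministic case. The deformation turns $L$ into a nonlinear operator with variable coefficients, and the new terms are of the same order as $L$. Our estimate uses no time derivative of the flow, so it applies equally to the Brownian flow and to its Wong–Zakai approximations.

We borrow several other ideas. Our moduli are variants of those in [9, 14]. Absorbing the singular part of the velocity into the dissipation comes from [8, 13]. Obtaining regularization from a modulus with a jump at zero comes from [13]. Step 2 in Proposition 4 is an analytic version of a coupling of Luo and Wang [17]. The supremum bound uses stochastic Moser iteration as in [10].

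## 2. Bounds for $\mathcal R$ and $L$

Let $Q=[-\pi,\pi]^d$, and let $\langle\cdot,\cdot\rangle$ be the $L^2$ product.

**Lemma 2.** Let $h$ be smooth.

(i) There is a constant vector $a_1$ such that, for each $r\in(0,1]$, we have $\mathcal Rh=a_1h+\mathcal R_rh+k_r*h$. Here $k_r$ is smooth and periodic, and

$$|\mathcal R_rh(X)|\le C\int_{|H|\le r}\frac{|h(X+H)-h(X)|}{|H|^{d}}\,dH,\qquad |\nabla^jk_r(H)|\le \frac{C}{(r+|H|)^{d+j}}$$

for $H\in Q$ and $j=0,1$.

(ii) $L:H^{s}\to H^{s-1}$ is bounded, $\langle Lh,h\rangle\ge0$, and $\langle Lh,h\rangle+\|h\|_2^2\ge c\|h\|^2_{H^{\alpha/2}}$. For smooth $a$, the commutator $[L,a]$ has norm at most $C\|a\|_{C^{d+2}}$ on $L^2$.

(iii) For Lipschitz $a$, $\ \langle Lh,a^2h\rangle\ge\langle L(ah),ah\rangle-C\|a\|^2_{W^{1,\infty}}\|h\|_2^2$.

(iv) If $\|h\|_{W^{1,\infty}}\le B$, then $\|\mathcal Rh\|_{W^{1,\infty}}+\|Lh\|_\infty\le C_B\log(e+\|h\|_{C^2})$.

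*Proof.* (i) By the classical description of homogeneous multipliers and their periodizations ([20, Ch. III], [7]), $\mathcal Rh=a_1h+\text{p.v.}\,k*h$. The kernel $k$ is periodic and smooth off the lattice. Near $Q$ it equals $k_0$ plus a smooth function, where $k_0$ is homogeneous of degree $-d$ with mean zero on spheres. Let $\mathcal R_r$ have kernel $k_0(H)\vartheta(|H|/r)$, where $\vartheta$ is smooth, equals $1$ on $[0,1/2]$ and vanishes on $[1,\infty)$. Let $k_r$ be the remaining kernel.

(ii) The part of $L$ with $|H|>1$ is bounded on every $H^s$, because $K$ is integrable there. The remaining part has a radial symbol $P(|n|)$ with $P(0)=0$ and

$$P'(\rho)=\int_{S^{d-1}}y_1\int_0^1\sin(\rho y_1r)\,m(r)\,dr\,dy .$$

Split the inner integral at $r=\min\{1,|\rho y_1|^{-1}\}$. The first piece is bounded since $rm(r)\le C$. The second is bounded for the same reason, by the second mean value theorem. So $P$ is Lipschitz, which gives the mapping property. The commutator with $a$ has Fourier matrix $(P(|n|)-P(|n'|))\hat a(n-n')$, and Young's inequality bounds it. The lower bounds follow from

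$$\langle Lh,\tilde h\rangle=\tfrac12\int_{\mathbb T^d}\int_{\mathbb R^d}\big(h(x)-h(x+H)\big)\big(\tilde h(x)-\tilde h(x+H)\big)K(H)\,dH\,dx \tag{3}$$

and from $K(H)\ge c|H|^{-d-\alpha}$ near $0$.

(iii) Use (3), the identity $(a^2h-a'^2h')(h-h')=(ah-a'h')^2-(a-a')^2hh'$, and $\int\min(1,|H|^2)K<\infty$.

(iv) By (i), $\|\mathcal Rh\|_\infty\le Cr\|\nabla h\|_\infty+C\|h\|_\infty\log(e/r)$. The same holds with $\nabla h$ in place of $h$. Splitting the integral for $L$ at $|H|=r$ and $|H|=1$ gives $\|Lh\|_\infty\le Cr\|h\|_{C^2}+CB\log(e/r)$. Take $r=(e+\|h\|_{C^2})^{-1}$. ∎

## 3. The Nagumo inequality

### 3.1 Frames

Fix $R>0$. A *frame* is a smooth map $\Phi(x,z)=(\varphi(x),\psi(x,z))$ of $\mathbb R^d\times\mathbb R$ such that:

- $\varphi(x)-x$ and $\psi$ are periodic in $x$;
- $\det D\varphi>0$ and $\partial_z\psi>0$;
- $\psi(x,z)=z$ for $|z|\ge R$.

Every frame is a diffeomorphism. Let $\mathcal G_R$ be the set of frames, with the topology of uniform convergence of the maps and all their derivatives. It is open in a closed affine subspace of a separable Fréchet space, so it is Polish.

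Given a frame and $v\in C^\infty(\mathbb T^d)$, set

$$\chi=\varphi^{-1},\quad \zeta(X,z)=\psi(\chi(X),z),\quad \Theta=v\circ\chi,\quad \theta=\Phi_*v:=\zeta(\cdot,\Theta).$$

The graph of $\theta$ is the image of the graph of $v$ under $\Phi$. The drift seen in the frame is

$$\mathcal N_\Phi(v)=\Big(\frac{N(\theta)}{\zeta_z(\cdot,\Theta)}\Big)\circ\varphi .$$

Both $\Phi_*v$ and $\mathcal N_\Phi(v)$ are continuous maps $\mathcal G_R\times C^\infty\to C^\infty$.

For the rest of this section fix a compact set $\mathcal C\subset\mathcal G_R$ and $M\ge1$. The constants $c,C>0$ depend only on $\mathcal C,M,\mathcal R,L$. **They never depend on the parameters $\gamma,\delta,r_0$ below.**

### 3.2 The moduli

Let $A\ge1$ bound the Lipschitz constants of $\varphi$ and $\chi$ for all frames in $\mathcal C$. Put $\beta=\alpha/2$ and $\tilde m(r)=m(2Ar)$. Fix $r_1\in(0,1/(2A)]$ with $\tilde m(r_1)>0$.

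For $\gamma\in(0,1]$ and $\delta\in(0,r_1]$, define $\omega$ by $\omega(0)=0$ and

$$\omega'(r)=\begin{cases}\gamma\,\tilde m(\delta)\big(2-(r/\delta)^\beta\big),&r\le\delta,\\ \gamma\,\tilde m(r),&r\ge\delta.\end{cases}$$

Then $\omega$ is $C^1$, concave and nondecreasing, and $\omega'(r)\le2\gamma\tilde m(r\vee\delta)$. Set

$$q(r)=\min\{1,(r/\delta)^\beta\},\qquad\lambda(r)=1+\log^+(\delta/r),\qquad\mu(r)=q(r)\tilde m(r).$$

**Lemma 3.** For $0<r\le r_1$,

$$\lambda(r)\,\tilde m(r\vee\delta)\le C\mu(r),\qquad \tilde m(r)\ge\mu(r)\ge cr^{-\beta}, \tag{4}$$

$$2\omega(r)-\omega(2r)\ge c\,q(r)\,\omega(r), \tag{5}$$

$$\int_r^\infty\omega'(t)\,\frac{dt}t\le C\lambda(r)\,\omega'(r), \tag{6}$$

$$\int_{|H|\le1}\big(\omega(r+A|H|)-\omega(r)\big)^2K(H)\,dH\le C\gamma^2\mu(r). \tag{7}$$

*Proof.* For $r<\delta$ we have $\tilde m(r)\ge(\delta/r)^\alpha\tilde m(\delta)$, so $\mu(r)\ge(\delta/r)^\beta\tilde m(\delta)$. This gives the first bound in (4), which is trivial for $r\ge\delta$. The second follows from $r^\beta\le q(r)\le1$ and $\tilde m(r)\ge cr^{-\alpha}$.

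For (5), we claim that $\omega'(t)-\omega'(2t)\ge cq(t)\omega'(t)$.

- For $t\le\delta/2$, the left side equals $(2^\beta-1)q(t)\gamma\tilde m(\delta)$.
- For $t=y\delta$ with $y\in[1/2,1]$, it is at least $\gamma\tilde m(\delta)[2-y^\beta-(2y)^{-\alpha}]$, and the bracket has a positive minimum.
- For $t\ge\delta$, it is at least $(1-2^{-\alpha})\omega'(t)$.

Hence $2\omega(r)-\omega(2r)\ge c\int_0^rq\,\omega'$. Since $\omega'$ varies by at most a factor $2$ on $[0,\delta]$, this integral is at least $q(r)\omega(r)/4$.

Now put $\varrho=r\vee\delta$. For (6), use $\omega'(t)\le\omega'(r)$ on $[r,\varrho]$ and $\omega'(t)\le\omega'(r)(\varrho/t)^\alpha$ for $t\ge\varrho$.

For (7), first let $|H|\le2A\varrho$. The increment of $\omega$ is at most $C\gamma\tilde m(\varrho)|H|$, so this region contributes at most

$$C\gamma^2\tilde m(\varrho)^2\int_0^{2A\varrho}t\,m(t)\,dt\le C\gamma^2\tilde m(\varrho)^2\varrho\le C\gamma^2\tilde m(\varrho).$$

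Next let $2A\varrho\le|H|\le1$. Since $\omega'(t)\le C\gamma/(t\vee\delta)$ for $t\le1+A$, the increment is at most $C\gamma(1+\log(|H|/\varrho))$. Also $m(|H|)\le\tilde m(\varrho)(2A\varrho/|H|)^\alpha$. So this region also contributes at most $C\gamma^2\tilde m(\varrho)$. Conclude with (4). ∎

### 3.3 The drift points inward

Define the excess of $v$ over the modulus $\omega$ by

$$\mathcal E(v)=\sup_{x,y\in\mathbb R^d}\big[v(x)-v(y)-\omega(|x-y|)\big]\ge0 .$$

It vanishes exactly when $v\in\mathcal M_\omega$, and in that case $\|\nabla v\|_\infty\le\omega'(0)$.

**Proposition 4.** There are $\gamma\in(0,1]$, $r_*\in(0,r_1]$ and $c_*>0$ with the following property. Let $r_0\in(0,r_*]$, and choose $\delta\le r_0$ so small that $\omega(r_0)\ge2M$. Let $\Phi\in\mathcal C$, and let $v$ be smooth with $\|v\|_\infty\le M$. If $\mathcal E(v)>0$ is attained at $(x,y)$, then

$$\mathcal N_\Phi(v)(x)-\mathcal N_\Phi(v)(y)\le-c_*\,r_0^{-\beta}\,\mathcal E(v)^{1-\beta}.$$

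Such a $\delta$ exists because $\int_0^1m=\infty$.

*Proof.* Write $\mathcal E=\mathcal E(v)$ and

$$\xi=|x-y|>0,\qquad w=v(x)-v(y)=\omega(\xi)+\mathcal E,\qquad X=\varphi(x),\qquad Y=\varphi(y).$$

Since $\omega(\xi)<w\le2M$, we have $\xi<r_0$. Concavity gives $\omega(r)\ge\min\{r/r_0,1\}$. Therefore

$$\xi\le r_0w\le w,\qquad \xi\omega'(\xi)\le w\le2M,\qquad \xi/A\le|X-Y|\le A\xi. \tag{8}$$

By the definition of $\mathcal E$, for all $X',Y'$,

$$\Theta(X')-\Theta(Y')\le\omega\big(|\chi(X')-\chi(Y')|\big)+\mathcal E, \tag{9}$$

with equality at $(X,Y)$.

**Step 1: the defect.** Put

$$\rho(H)=|\chi(X+H)-\chi(Y+H)|,\qquad\sigma(H)=\omega'(\xi)\big(\rho(H)-\xi\big).$$

The vector $\chi(X+H)-\chi(Y+H)$ has length at least $\xi/A^2$, and its $C^2$ norm in $H$ is at most $C\xi$. Hence $\|\rho\|_{C^2}\le C\xi$, and

$$\sigma(0)=0,\qquad\|\sigma\|_{C^2(\mathbb R^d)}\le Cw. \tag{10}$$

Define $p_Z(H)=\Theta(Z+H)-\Theta(Z)$ and

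$$G=\sigma-p_X+p_Y,\qquad D=\int_{\mathbb R^d}G(H)K(H)\,dH .$$

By concavity $\sigma\ge\omega(\rho)-\omega(\xi)$. So (9) gives

$$G(H)\ge\omega(\rho(H))+\mathcal E-\big[\Theta(X+H)-\Theta(Y+H)\big]\ge0. \tag{11}$$

The function $G$ is smooth, bounded and nonnegative, and $G(0)=0$. Thus $0\le D<\infty$.

**Step 2: lower bound for $D$.** Let $\ell=Y-X$, $\rho_1=\rho(H)$ and $\rho_2=\rho(H+\ell)$. Add (11) at $H$ and at $H+\ell$. The terms $\Theta(Y+H)$ cancel. Applying (9) to the pair $(X+H,\,Y+H+\ell)$ gives

$$G(H)+G(H+\ell)\ge\omega(\rho_1)+\omega(\rho_2)-\omega(\rho_1+\rho_2)+\mathcal E .$$

The right side is nondecreasing in $\rho_1$ and in $\rho_2$, and both are at least $\xi/A^2$. By (5), it is at least $cq(\xi)\omega(\xi)+\mathcal E\ge cq(\xi)w$.

Integrate over $|H|\le A\xi$. Both $H$ and $H+\ell$ lie in the ball of radius $2A\xi$, on which $K\ge\tilde m(\xi)(2A\xi)^{-d}$. Together with (4), this gives

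$$D\ge c\,\mu(\xi)\,w\ge c\,\xi^{-\beta}w. \tag{12}$$

**Step 3: an intermediate increment.** Let $U(H)=\omega(\xi+A|H|)-\omega(\xi)$. Applying (9) to $(X+H,Y)$ and to $(X,Y+H)$ gives

$$p_X\le U,\qquad p_Y\ge-U .$$

The interval $[p_X-\sigma,\,p_Y]$ has length $G$. Let $s(H)$ be its point closest to $0$. If $s>0$ then $s=p_X-\sigma$, and if $s<0$ then $s=p_Y$. Hence

$$|s|\le U+|\sigma|,\qquad |s|\le|p_Y|\le2M,\qquad |p_X|+|p_Y|\le C(G+U+|\sigma|). \tag{13}$$

**Step 4: the dissipation.** For $Z\in\{X,Y\}$ let

$$F_Z(H,s)=\frac{\zeta(Z+H,\Theta(Z)+s)-\zeta(Z,\Theta(Z))}{\zeta_z(Z,\Theta(Z))}.$$

The contribution of $L$ to $\mathcal N_\Phi(v)(x)-\mathcal N_\Phi(v)(y)$ is

$$I_L=\text{p.v.}\int\big[F_X(H,p_X(H))-F_Y(H,p_Y(H))\big]K(H)\,dH .$$

We have $\partial_sF_Z\ge c$. The numbers $s+\sigma-p_X$ and $p_Y-s$ are nonnegative and sum to $G$. Therefore

$$F_X(H,p_X)-F_Y(H,p_Y)\le-cG(H)+\Gamma(H,s(H)),$$

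where

$$\Gamma(H,s)=F_X(H,s+\sigma(H))-F_Y(H,s).$$

Now $F_Z$ is a smooth function of $(Z,\Theta(Z),H,s)$, with derivatives bounded uniformly over $\mathcal C$ for bounded $s$. By (8) and (10),

$$|X-Y|+|\Theta(X)-\Theta(Y)|+\|\sigma\|_{C^2}\le Cw\le C.$$

It follows that $\|\Gamma\|_{C^2(\mathbb R^d\times[-2M,2M])}\le Cw$. Moreover $\Gamma(0,0)=0$ and $\partial_s\Gamma(0,0)=1-1=0$. For $|H|\le1$, Taylor's formula, (10) and (13) give

$$\Gamma(H,s(H))\le\nabla_H\Gamma(0,0)\cdot H+Cw\big(|H|^2+U(H)^2\big).$$

The linear term has principal value zero. For $|H|>1$ we use $|\Gamma|\le Cw$. By (7) and (12),

$$I_L\le-cD+Cw\big(1+\gamma^2\mu(\xi)\big)\le-cD+C(\gamma+\xi^\beta)D. \tag{14}$$

**Step 5: the velocity.** Apply Lemma 2(i) with $r=\xi$. By (8), (10), (13) and $U\le A\omega'(\xi)|H|$, for $Z\in\{X,Y\}$,

$$|\theta(Z+H)-\theta(Z)|\le C\big(|H|+|p_Z(H)|\big)\le C\big(G(H)+w|H|/\xi\big).$$

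Since $m(|H|)\ge\tilde m(\xi)$ for $|H|\le\xi$, we get

$$|\mathcal R_\xi\theta(X)|+|\mathcal R_\xi\theta(Y)|\le C\big(D/\tilde m(\xi)+w\big).$$

For the smooth part, $\|k_\xi*\theta\|_\infty\le C\log(e/\xi)$. By (9) and $\omega(r)\ge\min\{r,1\}$, we have $|\theta(Z+H)-\theta(Z)|\le C(\omega(|H|)+\mathcal E)$ for every $Z$ and every $H\in Q$. As $\nabla k_\xi$ has mean zero, (6) and (8) yield

$$\|\nabla k_\xi*\theta\|_\infty\le C\int_0^\infty\frac{\omega(t)+\mathcal E}{(\xi+t)^2}\,dt=C\Big(\frac{\mathcal E}{\xi}+\int_0^\infty\frac{\omega'(t)}{\xi+t}\,dt\Big)\le\frac{C\lambda(\xi)w}{\xi}.$$

Finally $|\theta|\le C$ and $|\theta(X)-\theta(Y)|\le Cw$. Altogether,

$$|u(X)-u(Y)|\le C\Big(\frac D{\tilde m(\xi)}+\lambda(\xi)w\Big),\qquad|u(Y)|\le C\Big(\frac D{\tilde m(\xi)}+\log\frac e\xi\Big). \tag{15}$$

**Step 6: the transport term.** At the maximum, $\nabla v(x)=\nabla v(y)=\omega'(\xi)\mathbf e$ with $\mathbf e=(x-y)/\xi$. So for $Z\in\{X,Y\}$,

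$$P_Z:=\frac{\nabla\theta(Z)}{\zeta_z(Z,\Theta(Z))}=\omega'(\xi)D\chi(Z)^{T}\mathbf e+\frac{\nabla_X\zeta}{\zeta_z}(Z,\Theta(Z)).$$

By (8), $|P_X|\le C(1+\omega'(\xi))$ and $|P_X-P_Y|\le Cw$. The transport contribution is $I_u=-u(X)\cdot P_X+u(Y)\cdot P_Y$. By (15),

$$|I_u|\le C(1+\omega'(\xi))\Big(\frac D{\tilde m(\xi)}+\lambda(\xi)w\Big)+Cw\Big(\frac D{\tilde m(\xi)}+\log\frac e\xi\Big).$$

We have $\omega'(\xi)\le2\gamma\tilde m(\xi)$ and $\lambda(\xi)\le\log(e/\xi)$. By (4), also $\omega'(\xi)\lambda(\xi)\le C\gamma\mu(\xi)$ and $1/\tilde m(\xi)\le C\xi^\beta$. With (12), this gives

$$|I_u|\le C\big(\gamma+\xi^\beta\log(e/\xi)\big)D. \tag{16}$$

**Conclusion.** The constants in (14) and (16) do not depend on $\gamma,\delta,r_0$, and $\xi<r_*$. So we can choose $\gamma$ and $r_*$ so small that $I_L+I_u\le-cD$. By (12) and (8),

$$D\ge c\,\xi^{-\beta}w\ge c\,r_0^{-\beta}w^{1-\beta}\ge c\,r_0^{-\beta}\mathcal E^{1-\beta}.\qquad∎$$

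## 4. The equation in a continuously moving frame

Let $\langle\cdot,\cdot\rangle_{H^s}=\sum_{|\nu|\le s}\langle\partial^\nu\cdot,\partial^\nu\cdot\rangle$. We use the standard Moser inequalities [21, Ch. 13, §3]. These are the tame bounds for products and compositions, together with

$$\|\partial^\nu(ah)-a\,\partial^\nu h\|_2\le C\big(\|\nabla a\|_\infty\|h\|_{H^{s-1}}+\|a\|_{H^s}\|h\|_\infty\big),\qquad|\nu|\le s, \tag{17}$$

$$\Big\|\prod_{i=1}^j\partial^{\nu_i}h\Big\|_2\le C\|h\|_\infty^{j-1}\|h\|_{H^l},\qquad\sum_i|\nu_i|\le l. \tag{18}$$

In (18), $h$ may be vector valued, each factor being a derivative of one component.

**Lemma 5.** Let $\Phi$ lie in a compact set $\mathcal C\subset\mathcal G_R$, and let $s>d/2+2$ be an integer. If $v$ is smooth, $\|v\|_{W^{1,\infty}}\le B$ and $n=e+\|v\|_{H^s}$, then

$$\langle\mathcal N_\Phi(v),v\rangle_{H^s}\le-c\|v\|^2_{H^{s+\alpha/2}}+Cn^2\log n. \tag{19}$$

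If $v_1,v_2$ are smooth and $\|v_i\|_{C^2}\le B$, then

$$\langle\mathcal N_\Phi(v_1)-\mathcal N_\Phi(v_2),v_1-v_2\rangle\le C\|v_1-v_2\|_2^2. \tag{20}$$

The constants depend only on $\mathcal C,B,s,\mathcal R,L$.

*Proof.* Put $\kappa=\zeta_z(\cdot,\Theta)$ and $J=\det D\chi$. The functions $\Theta,\theta,\kappa^{\pm1}$ have $W^{1,\infty}$ norm at most $C$ and $H^s$ norm at most $Cn$. Also $\|u\|_{H^s}\le Cn$. By Lemma 2(iv), $\|u\|_{W^{1,\infty}}+\|L\theta\|_\infty\le C\log n$.

*Transport.* We have $(\kappa^{-1}u\cdot\nabla\theta)\circ\varphi=\tilde u\cdot\nabla v+\tilde f$, where

$$\tilde u=(D\chi\,u)\circ\varphi,\qquad\tilde f=\big(\kappa^{-1}u\cdot(\nabla_X\zeta)(\cdot,\Theta)\big)\circ\varphi .$$

Here $\|\tilde u\|_{H^s}\le Cn$, $\|\tilde u\|_{W^{1,\infty}}\le C\log n$ and $\|\tilde f\|_{H^s}\le Cn\log n$. By (17) and integration by parts, this term contributes $O(n^2\log n)$ to (19).

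*Dissipation.* Fix $|\nu|\le s$ and define $V$ by $\partial^\nu(h\circ\varphi)=(Vh)\circ\varphi$. This is a differential operator of order at most $s$ with uniformly smooth coefficients. We have three bounds:

$$\|V(\kappa^{-1}L\theta)-\kappa^{-1}VL\theta\|_2\le Cn\log n,$$

$$\|[V,L]\theta\|_2\le Cn,\qquad\|V\theta-\kappa V\Theta\|_{H^1}\le Cn .$$

The first follows from (17), and the second from Lemma 2(ii). For the third, expand $V\theta-\kappa V\Theta$ and its gradient by the chain rule. Each term is a bounded function times a possibly empty product $\prod_i\partial^{\nu_i}\nabla\Theta$ with $\sum|\nu_i|\le s-1$. So (18) applies with $h=\nabla\Theta$.

With $h=\kappa V\Theta$, the three bounds give

$$\big\langle\partial^\nu[(\kappa^{-1}L\theta)\circ\varphi],\partial^\nu v\big\rangle=\big\langle V(\kappa^{-1}L\theta),JV\Theta\big\rangle=\langle Lh,J\kappa^{-2}h\rangle+O(n^2\log n).$$

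Apply Lemma 2(iii) with $a=\sqrt J/\kappa$, and then Lemma 2(ii):

$$\langle Lh,J\kappa^{-2}h\rangle\ge c\|\sqrt J\,V\Theta\|^2_{H^{\alpha/2}}-Cn^2\ge c\|\partial^\nu v\|^2_{H^{\alpha/2}}-Cn^2 .$$

Summing over $\nu$ proves (19).

*Differences.* Write $h=\theta_1-\theta_2=\bar\kappa(\Theta_1-\Theta_2)$, where $\bar\kappa=\int_0^1\zeta_z(\cdot,\Theta_2+t(\Theta_1-\Theta_2))\,dt$. The left side of (20) equals

$$\int\frac{Jh}{\bar\kappa}\Big[(\kappa_1^{-1}-\kappa_2^{-1})N(\theta_2)-\kappa_1^{-1}\big(u_1\cdot\nabla h+\mathcal Rh\cdot\nabla\theta_2+Lh\big)\Big]dX .$$

The weight $J/(\bar\kappa\kappa_1)$ is Lipschitz and bounded below. Also $N(\theta_2)$ is bounded and $|\kappa_1^{-1}-\kappa_2^{-1}|\le C|h|$. Integrate the term with $u_1\cdot\nabla h$ by parts, and apply Lemma 2(iii) to the term with $Lh$. Each term is then at most $C\|h\|_2^2\le C\|v_1-v_2\|_2^2$. ∎

**Theorem 6.** Let $\Phi\in C([0,T];\mathcal G_R)$ and $v_0\in C^\infty(\mathbb T^d)$. The problem

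$$\partial_tv=\mathcal N_{\Phi_t}(v),\qquad v(0)=v_0 \tag{21}$$

has a unique solution $v\in C^1([0,T];C^\infty)$. The map $\Phi\mapsto v\in C([0,T];C^\infty)$ is continuous. If $\Phi$ takes values in a compact set $\mathcal C$, then

$$\|v_0\|_{W^{1,\infty}}\le B\quad\Longrightarrow\quad\sup_{t\le T}\|v(t)\|_{W^{1,\infty}}\le C(\mathcal C,B), \tag{22}$$

$$\|v_0\|_\infty\le B\quad\Longrightarrow\quad\sup_{t_0\le t\le T}\|v(t)\|_{C^j}\le C(\mathcal C,B,t_0,j)\qquad(t_0>0). \tag{23}$$

*Proof.* Uniqueness follows from (20).

*Local existence.* Fix an integer $s_0>d/2+2$ and take Fourier–Galerkin approximations. By (19) they are bounded in $H^{s_0}$ on an interval whose length depends only on $\mathcal C$ and $\|v_0\|_{H^{s_0}}$. On that interval they are bounded in $W^{1,\infty}$. So (19) and the logarithmic Gronwall inequality bound them in every $H^s$. Bounded subsets of $C^\infty$ are precompact and $\mathcal N$ is continuous, so the time derivatives are also bounded in every $H^s$. The Arzelà–Ascoli theorem gives a smooth local solution.

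We use twice the following elementary fact. Let $F(t,y)$ and $\partial_tF(t,y)$ be continuous, with $y$ in a compact set. Then $\max_yF(t,y)$ is locally Lipschitz, and for almost every $t$ its derivative equals $\partial_tF(t,y)$ at any maximizer $y$.

*Supremum bound.* Suppose $\max v(t)>R$ is attained at $x$. Since $\theta\le\max\{R,\Theta\}$ and $\theta(\varphi(x))=v(x)$, the function $\theta$ has a global maximum at $\varphi(x)$. There $N(\theta)\le0$, so $\partial_tv(t,x)\le0$. Minima are treated in the same way. Thus $\|v_0\|_\infty\le B$ implies $\|v(t)\|_\infty\le M:=\max\{1,R,B\}$.

*Lipschitz bound.* Take $r_0$ and $\omega$ as in Proposition 4. The supremum defining $\mathcal E(v(t))$ is attained on the compact set $\{x\in Q,\ |x-y|\le r_0\}$. By Proposition 4,

$$\frac d{dt}\mathcal E(v(t))\le-c_*r_0^{-\beta}\mathcal E(v(t))^{1-\beta}$$

for almost every $t$ with $\mathcal E(v(t))>0$. Therefore

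$$\mathcal E(v(t))^\beta\le\big(\mathcal E(v_0)^\beta-\beta c_*r_0^{-\beta}t\big)^+. \tag{24}$$

So $\mathcal M_\omega$ is forward invariant, and the solution enters it in finite time.

If $\|v_0\|_{W^{1,\infty}}\le B$, choose $r_0\le1/B$. Since $\omega(r)\ge2M\min\{r/r_0,1\}$, we have $\mathcal E(v_0)=0$. Hence $\|\nabla v(t)\|_\infty\le\omega'(0)$ as long as the solution exists. This is (22). By (19) all Sobolev norms stay bounded, so the solution extends to $[0,T]$.

*Smoothing.* In all cases $\mathcal E(v_0)\le2M$. Choose $r_0$ with $(2Mr_0)^\beta\le\beta c_*t_0/2$. By (24), $\|\nabla v(t)\|_\infty\le C(\mathcal C,B,t_0)$ for $t\ge t_0/2$.

Let $y=\|v\|_{H^s}^2$. Since $\|v\|_2\le C$, interpolation gives $\|v\|^2_{H^{s+\alpha/2}}\ge cy^{1+\alpha/(2s)}$. So (19) yields $y'\le-cy^{1+\alpha/(2s)}+C$ for $t\ge t_0/2$. This bounds $y$ on $[t_0,T]$ independently of $y(t_0/2)$, and proves (23).

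*Continuity.* Let $\Phi^n\to\Phi$ in $C([0,T];\mathcal G_R)$. All these paths lie in one compact set. By (22) and (19), the solutions and their time derivatives are uniformly bounded in every $H^s$. Every subsequential limit solves (21) for $\Phi$, so it equals $v$. ∎

## 5. The stochastic equation

### 5.1 Two Itô estimates

Initial data are deterministic throughout.

**Lemma 7.** Let $\theta_1,\theta_2$ solve (2) up to a stopping time $\tau\le T$, with $W^{1,\infty}$ norms at most $B$ on $[0,\tau)$. Then

$$\mathbb E\sup_{t\le\tau}\|\theta_1(t)-\theta_2(t)\|_2^2\le C(B,T)\,\|\theta_1(0)-\theta_2(0)\|_2^2 .$$

*Proof.* Let $h=\theta_1-\theta_2$. Then

$$\Delta_k:=S_k(\theta_1)-S_k(\theta_2)=b_k\cdot\nabla h+c_kh,\qquad c_k=\int_0^1\partial_zg_k(\cdot,\theta_2+th)\,dt,$$

and $\sum_k\|c_k\|^2_{W^{1,\infty}}\le C$. Apply Itô's formula for $\|h\|_2^2$ in the triple $H^1\subset L^2\subset H^{-1}$ [16, Theorem 4.2.5]. The $k$-th correction term and the $k$-th quadratic variation term add up to

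$$\big\langle(c_k+\partial_zg_k(\cdot,\theta_1)-\operatorname{div}b_k)h,\Delta_k\big\rangle+\big\langle h,(\partial_zg_k(\cdot,\theta_1)-\partial_zg_k(\cdot,\theta_2))S_k(\theta_2)\big\rangle .$$

Write $h\,b_k\cdot\nabla h=\frac12b_k\cdot\nabla h^2$ and integrate by parts. The sum over $k$ is then at most $C\|h\|_2^2$. In the same way $\sum_k\langle h,\Delta_k\rangle^2\le C\|h\|_2^4$. By (A1),

$$\langle h,N(\theta_1)-N(\theta_2)\rangle\le\tfrac12\langle a_0\cdot\nabla\theta_1,h^2\rangle-\langle h,\mathcal Rh\cdot\nabla\theta_2\rangle\le C\|h\|_2^2 .$$

The term with $f$ obeys the same bound. The Burkholder–Davis–Gundy and Gronwall inequalities finish the proof. ∎

We will use Lenglart's inequality with its sharp constant [11]. Let $Z,\tilde Z$ be nonnegative continuous adapted processes, with $\tilde Z$ nondecreasing. Suppose $\mathbb EZ_\sigma\le\mathbb E\tilde Z_\sigma$ for all bounded stopping times $\sigma$. Then for $0<\epsilon<1$,

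$$\mathbb E(\sup Z)^\epsilon\le\frac{\epsilon^{-\epsilon}}{1-\epsilon}\,\mathbb E(\sup\tilde Z)^\epsilon. \tag{25}$$

**Lemma 8.** Let $\theta$ solve (2) up to a stopping time $\tau\le T$, with paths continuous in $C^\infty$. Suppose $\|\theta\|_\infty$ is bounded on $[0,\tau]$ by some deterministic constant. Then

$$\mathbb E\sup_{t\le\tau}\|\theta(t)\|_\infty\le C_T(1+\|\theta_0\|_\infty),$$

where $C_T$ does not depend on that constant.

*Proof.* For $p\ge2$ put

$$F(z)=(1+z^2)^{p/2},\qquad\eta=(1+\theta^2)^{1/2},\qquad h=\eta^{p/2},\qquad Y=\int F(\theta)\,dx=\|h\|_2^2 .$$

For a smooth function $\phi(x,z)$ let $\mathcal A_k\phi=-\operatorname{div}_x(b_k\phi)+g_k\partial_z\phi$. Integration by parts gives

$$\int\partial_z\phi(x,\theta)\,S_k(\theta)\,dx=\int(\mathcal A_k\phi)(x,\theta)\,dx .$$

Applying this with $\phi=F$ and $\phi=\mathcal A_kF$, Itô's formula becomes

$$dY=\int\Big[F'(\theta)\big(N(\theta)+f\big)+\tfrac12\sum_k\mathcal A_k^2F\Big]dx\,dt+\sum_k\int\mathcal A_kF\,dx\,dW^k,$$

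where

$$\mathcal A_k^2F=\operatorname{div}(b_k\operatorname{div}b_k)F+\big(g_k\partial_zg_k-2g_k\operatorname{div}b_k-b_k\cdot\nabla_xg_k\big)F'+g_k^2F'' .$$

By (A3), $F'f+\frac12\sum_k\mathcal A_k^2F\le Cp^2F$. By (A1),

$$\int F'(\theta)\,u\cdot\nabla\theta\,dx=-\int F(\theta)\,a_0\cdot\nabla\theta\,dx=0 .$$

A direct computation gives $F''\ge((\sqrt F)')^2$. So (3) and the Cauchy–Schwarz inequality give $\langle L\theta,F'(\theta)\rangle\ge\langle Lh,h\rangle$.

The stochastic integral stopped at $\tau$ is a martingale, because $\theta$ is bounded. Let $\eta_0=\|\eta(0)\|_\infty$. Then (25) applies to

$$Z_t=\eta_0^p+Y(t\wedge\tau)+\int_0^{t\wedge\tau}\langle Lh,h\rangle\,dr,\qquad\tilde Z_t=\eta_0^p+Y(0)+Cp^2\int_0^{t\wedge\tau}Y\,dr .$$

Put $\nu=1+\alpha/d$ and $M_p=\max\{\eta_0,\|\eta\|_{L^p((0,\tau)\times\mathbb T^d)}\}$. Hölder's inequality and the embedding $H^{\alpha/2}\subset L^{2d/(d-\alpha)}$ give

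$$\int h^{2\nu}dx\le C\|h\|^2_{H^{\alpha/2}}\|h\|_2^{2\alpha/d}.$$

By Lemma 2(ii), it follows that $M_{\nu p}^p\le C\sup Z$. Also $\sup\tilde Z\le Cp^2M_p^p$. These constants do not depend on $p$. For $\epsilon=1/p$, the constant in (25) is at most $(4p)^{1/p}$. Hence

$$\mathbb EM_{\nu p}\le(Cp^3)^{1/p}\,\mathbb EM_p .$$

Iterate along $p=2\nu^i$. The product of the constants converges, so Fatou's lemma gives $\mathbb E\sup_{t\le\tau}\|\eta(t)\|_\infty\le C\,\mathbb EM_2$. Finally, $\mathbb EZ_t\le\mathbb E\tilde Z_t$ with $p=2$ and Gronwall's lemma give $\mathbb EM_2^2\le C\eta_0^2$. ∎

### 5.2 Proof of Theorem 1

Uniqueness follows from Lemma 7, by stopping when either $W^{1,\infty}$ norm exceeds $B$ and letting $B\to\infty$.

**Step 1: smooth data and truncated coefficients.** Let $\theta_0$ be smooth and let $R>\|\theta_0\|_\infty$. Multiply $f$ and $g_k$ by a smooth cutoff in $z$ that equals $1$ for $|z|\le R$ and $0$ for $|z|\ge2R$. Call the results $f^R$ and $g_k^R$. Consider the characteristic system

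$$d\varphi_t=-\sum_kb_k(\varphi_t)\circ dW^k,\qquad d\psi_t=f^R(\varphi_t,\psi_t)\,dt+\sum_kg_k^R(\varphi_t,\psi_t)\circ dW^k, \tag{26}$$

with $(\varphi_0,\psi_0)=(x,z)$.

The drift is bounded in every $C^j$, and the noise fields are square summable in every $C^j$ norm. So (26) generates a flow $\Phi_t=(\varphi_t,\psi_t)$ of smooth diffeomorphisms, all of whose spatial derivatives are jointly continuous in time and space [15, §4.6]. By pathwise uniqueness, the flow has the periodicity required of a frame, and $\psi_t=z$ for $|z|\ge2R$. Hence $\Phi\in C([0,\infty);\mathcal G_{2R})$ almost surely.

Let $v$ solve (21) with $v_0=\theta_0$. It is adapted, because $v(t)$ is a continuous function of $\Phi|_{[0,t]}$. Define $\theta^R(t)=(\Phi_t)_*v(t)$. That is,

$$\theta^R(t,X)=\Psi(t,\chi_t(X)),\qquad\Psi(t,x)=\psi_t(x,v(t,x)).$$

All these random fields are spatially smooth semimartingales, so the Stratonovich form of the Itô–Wentzell formula applies [15, §3.3]. By (21), $\partial_z\psi_t(x,v)\,\partial_tv=N(\theta^R)\circ\varphi_t$. Therefore

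$$d\Psi=\big[N(\theta^R)\circ\varphi_t+f^R(\varphi_t,\Psi)\big]dt+\sum_kg_k^R(\varphi_t,\Psi)\circ dW^k .$$

The inverse flow satisfies $d\chi_t(X)=\sum_kD\chi_t(X)b_k(X)\circ dW^k$ [15, §4.4]. A second application of the Itô–Wentzell formula gives

$$d\theta^R=\big[N(\theta^R)+f^R(\cdot,\theta^R)\big]dt+\sum_k\big(b_k\cdot\nabla\theta^R+g_k^R(\cdot,\theta^R)\big)\circ dW^k .$$

So $\theta^R\in C([0,\infty);C^\infty)$ solves the truncated equation.

**Step 2: removing the truncation.** Let $\tau_R=\inf\{t:\|\theta^R(t)\|_\infty\ge R\}$. Up to $\tau_R$, the process $\theta^R$ solves (2). By Lemma 7 these local solutions are consistent, and $\tau_R$ is nondecreasing in $R$. By Lemma 8,

$$\mathbb P(\tau_R\le T)\le C_T(1+\|\theta_0\|_\infty)/R. \tag{27}$$

Thus $\tau_R\to\infty$ almost surely. This proves (a) for smooth data.

**Step 3: bounds uniform in the datum.** Fix $M$, $T$ and $\varepsilon$. By (27), choose $R$ so that $\mathbb P(\tau_R\le T)\le\varepsilon/2$ for all smooth data with $\|\theta_0\|_\infty\le M$.

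The flow $\Phi$ does not depend on the datum, and its law on the Polish space $C([0,T];\mathcal G_{2R})$ is tight. So there is a compact set $\mathcal C$ containing $\Phi([0,T])$ with probability at least $1-\varepsilon/2$.

With probability at least $1-\varepsilon$, we therefore have $\theta(t)=(\Phi_t)_*v(t)$ on $[0,T]$, and (22) and (23) hold with deterministic constants. Estimate (23) gives (b) for smooth data. Estimate (22) shows that $\sup_{t\le T}\|\theta(t)\|_{W^{1,\infty}}$ is bounded in probability, uniformly over smooth data in a bounded subset of $W^{1,\infty}$.

**Step 4: Lipschitz data.** Mollify $\theta_0$, and let $\theta_i$ be the corresponding smooth solutions. By Step 3 and Lemma 7, they are Cauchy in probability in $C([0,T];L^2)$. Interpolating with the bounds of Step 3, they are also Cauchy in probability in $C([0,T]\times\mathbb T^d)$ and in $C([t_0,T];C^j)$, for all $t_0>0$ and all $j$.

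The limit $\theta$ is adapted and satisfies (2) on each interval $[t_0,T]$. It inherits the bounds of Step 3 by lower semicontinuity and Fatou's lemma. In particular, the drift in (2) is almost surely bounded in $H^{-1}$ on $[0,T]$, and $(S_k(\theta))_k$ is almost surely bounded in $\ell^2(L^2)$. Letting $t_0\to0$ shows that $\theta$ is a solution with datum $\theta_0$. This proves (a) and (b).

**Step 5: Wong–Zakai approximation.** Let $\Phi^n$ be the flow of (26) driven by the piecewise linear interpolations. We use the Wong–Zakai theorem for flows ([3, Ch. I]; see also [15, §5.7]). For finitely many bounded vector fields with bounded derivatives of all orders, it states that $\Phi^n\to\Phi$ in probability, locally uniformly in time and space, together with all spatial derivatives. Hence $\Phi^n\to\Phi$ in probability in $C([0,T];\mathcal G_{2R})$.

Let $v^n$ solve (21) for $\Phi^n$, and put $\theta^{n,R}(t)=(\Phi^n_t)_*v^n(t)$. By the ordinary chain rule, $\theta^{n,R}$ solves the truncated approximating PDE. By the continuity statement in Theorem 6, $\theta^{n,R}\to\theta^R$ in probability in $C([0,T];C^\infty)$.

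Consider the event on which

$$\sup_{t\le T}\|\theta(t)\|_\infty<R-1\qquad\text{and}\qquad\sup_{t\le T}\|\theta^{n,R}(t)-\theta^R(t)\|_{C^j}\le\min\{\varepsilon,1\}.$$

On this event $\theta^R=\theta$, and $\theta^{n,R}$ solves the untruncated approximating PDE on $[0,T]$. Its probability tends to $1$ as first $n\to\infty$ and then $R\to\infty$. This proves (c). ∎
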